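\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,xspace}

\newcommand{\vpt}{\ensuremath{\mathsf{VPT}}\xspace}
\newcommand{\vpts}{\ensuremath{\mathsf{VPTs}}\xspace}
\newcommand{\ptime}{\textsc{PTime}\xspace}
\newcommand{\pspace}{\textsc{PSpace}\xspace}
\newcommand{\conp}{\textsc{co-NP}\xspace}
\newcommand{\exptime}{\textsc{ExpTime}\xspace}
\newcommand{\threeexp}{\textsc{3-ExpTime}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\inter}[1]{\llbracket #1\rrbracket}

\title{On Valuedness of Visibly Pushdown Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A transducer is $k$-valued if no input has more than $k$ outputs, and finite-valued if it is $k$-valued for some $k$. For visibly pushdown transducers, functionality ($k=1$) is known to be in \ptime, and $k$-valuedness in \conp for fixed $k$. We prove that $k$-valuedness is in \ptime for every fixed $k$, and that finite-valuedness is decidable, also in \ptime. The proofs treat outputs as compressed elements of a free group. We further show that a $k$-valued transducer is effectively a union of $k$ unambiguous ones, and that equivalence is \exptime-complete for $k$-valued transducers and \threeexp-complete for finite-valued ones.
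\end{abstract}

\section{Introduction}

Visibly pushdown automata \cite{AM04} are pushdown automata whose stack is driven by the input: they push on calls and pop on returns. They keep the closure and decidability properties of finite automata. Attaching an output word to each transition gives \emph{visibly pushdown transducers} (\vpts), a model of transformations of nested words and unranked trees. Equivalence is undecidable already for finite state transducers, so one looks for classes where it is decidable and whose membership can be tested. For finite state transducers, the finite-valued ones form such a class.

Consider a \vpt reading the words $c^mc'r'r^m$, where $c,c'$ are calls and $r,r'$ are returns. It guesses some $i\le m$. Each of the first $i$ calls $c$ prints $0$, and each of the others leaves its $0$ to be printed by the matching return. There are $m+1$ runs. If $c'$ prints nothing, they all output $0^m$ and the transducer is functional. If $c'$ prints $1$, they output the words $0^i10^{m-i}$ and the transducer is not finite-valued. Thus a piece of a run acts on both sides of what is produced below it, and whether two pieces differ depends on what can be produced there.

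Filiot, Raskin, Reynier, Servais and Talbot proved that functionality of \vpts is in \pspace \cite{FRRST10}. They later lowered this to \ptime, and placed $k$-valuedness in \conp for fixed $k$ \cite{FRRST18,Servais11}. In this paper we treat the whole range of $k$, and determine the complexity of the corresponding equivalence problems.

\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
class & membership & equivalence\\
\hline
functional \cite{FRRST10,FRRST18} & \ptime & \exptime-complete\\
$k$-valued, $k$ fixed & \ptime-complete & \exptime-complete\\
$k$-valued, $k$ given in unary & \exptime-complete & \exptime-complete\\
finite-valued & \ptime-complete & \threeexp-complete\\
\hline
\end{tabular}
\end{center}

\noindent To our knowledge, neither finite-valuedness of \vpts nor equivalence of $k$-valued \vpts for $k\ge2$ was known to be decidable.

\paragraph{Related Work}
For finite state transducers, $k$-valuedness for fixed $k$ \cite{GI83} and finite-valuedness \cite{Weber90} are in \ptime. Equivalence of finite-valued transducers is decidable \cite{CK86}, and $k$-valued transducers split into $k$ unambiguous ones \cite{Weber96,SdS10}. Seidl studied the finite-valued case for bottom-up tree transducers \cite{Seidl94}, whose outputs are trees and are not subject to associativity. Finite-valuedness and decomposition were recently settled for streaming string transducers \cite{FJLMPW25}, which have registers but no stack.

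Several of our tools adapt earlier ideas. Dumbbells are the classical pattern for unbounded ambiguity \cite{WS91,Seidl89}, and criteria for finite-valuedness based on them appear in \cite{Weber90,FJLMPW25}. The \ptime bound for functionality rests on Plandowski's test sets \cite{Plan94}. Lemma~\ref{lem:identity} follows his plan, with a dimension argument that handles any fixed identity. Matrices, linear spans and free groups were applied to deterministic tree-to-word transducers in \cite{SMK18,LLS20}. The search trees of Lemma~\ref{lem:saturation} adapt a method for queries with inequalities \cite{KMRS15} to equations in a free group. Our decomposition selects lexicographically least runs, as in \cite{SdS10,FJLMPW25}, and satisfying several word inequalities at once by pumping is also a theme of \cite{FJLMPW25}.

\paragraph{Organization of the paper}
Section~\ref{sec:def} defines the model and states the results. Section~\ref{sec:words} collects facts on free groups. Section~\ref{sec:char} characterizes finite-valuedness by word equations, which Section~\ref{sec:ptime} tests in \ptime. Section~\ref{sec:kval} gives the algorithms for $k$-valuedness and inclusion, Section~\ref{sec:decomp} the decomposition, and Section~\ref{sec:lower} the lower bounds.

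\section{Visibly Pushdown Transducers}\label{sec:def}

The input alphabet is $\Sigma=\Sigma_c\uplus\Sigma_r$, made of calls and returns. A \emph{well nested} word is either $\epsilon$ or of the form $c\,u_1r\,u_2$, with $c\in\Sigma_c$, $r\in\Sigma_r$ and $u_1,u_2$ well nested. This factorization is unique. We use the model of \cite{FRRST10}. Outputs are written over $\{0,1\}$, which a block code achieves without loss of generality.

\begin{definition}[Visibly pushdown transducers]\rm
A \vpt $T=(Q,I,F,\Gamma,\delta)$ has finite sets $Q$ of states and $\Gamma$ of stack symbols, initial and final states $I,F\subseteq Q$, and a finite set $\delta\subseteq Q\times\Sigma\times\{0,1\}^*\times\Gamma\times Q$. A transition $(p,a,\alpha,\gamma,q)$ moves from $p$ to $q$, reads $a$ and prints $\alpha$. It pushes $\gamma$ if $a$ is a call and pops $\gamma$ if $a$ is a return. A run is \emph{accepting} if it leads from $I$ to $F$ and begins and ends with the empty stack.
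\end{definition}

We write $T(u)$ for the set of outputs of accepting runs on $u$, and $\inter T=\{(u,v)\mid v\in T(u)\}$. The \emph{valuedness} of $T$ is $\sup_u|T(u)|$. We call $T$ \emph{unambiguous} if each input has at most one accepting run. The size $|T|$ includes the lengths of the printed words.

\paragraph{Tree Form}
View $\epsilon$ as a leaf, and $c\,u_1r\,u_2$ as a binary tree with root label $f=(c,r)$ and subtrees $u_1,u_2$. A \emph{tree form} has states, initial states, and rules
$$p\to\epsilon\qquad\text{and}\qquad p\to f[\alpha,\beta](p_1,p_2).$$
A run labels the nodes of a tree consistently by rules, and is accepting if its root state is initial. A leaf outputs $\epsilon$. An inner node outputs $\alpha x_1\beta x_2$, where $x_1,x_2$ are the outputs of its children.

A \vpt has a tree form of polynomial size, with states $Q^2$ and initial states $I\times F$. Its rules are $(p,p)\to\epsilon$ and $(p,q)\to(c,r)[\alpha,\beta]((p_1,p_2),(p_3,q))$, for all $p,q$ and all transitions $(p,c,\alpha,\gamma,p_1)$ and $(p_2,r,\beta,\gamma,p_3)$. Conversely, a tree form is simulated by a \vpt with the same states. On a call it chooses a rule, pushes it, prints $\alpha$ and moves to $p_1$. On the matching return it checks that the current state has a leaf rule, prints $\beta$ and moves to $p_2$. Its final states are those with a leaf rule. Both translations give a bijection on accepting runs. Until Section~\ref{sec:lower}, states and runs are those of the tree form, which has $n$ states and $R$ rules.

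A \emph{context} $C$ is a tree with a hole in place of a subtree. The path from the root to the hole is its \emph{spine}, and the subtrees hanging off the spine are its \emph{side trees}. A run on $C$ \emph{from $p$ to $q$} has state $p$ at the root and $q$ at the hole; it is a \emph{loop} if $p=q$. If such a run exists for some $C$, possibly the hole alone, then $p$ \emph{reaches} $q$. We let $X_q$ be the set of outputs of runs on trees with root state $q$. By trimming in polynomial time, we assume that every $X_q$ is nonempty and that every state is reached from an initial state.

We prove the following theorems.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Finite-valuedness of \vpts is \ptime-complete. A finite-valued \vpt $T$ has valuedness at most $2^{2^{|T|^{O(1)}}}$.
\item Whether $T$ is $k$-valued is decidable in time $|T|^{O(k)}(k+1)^{O(k^2)}$. The problem is \ptime-complete for each fixed $k\ge1$, and \exptime-complete if $k$ is given in unary.
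\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:equiv}
If $T_1$ is any \vpt and $T_2$ is $k$-valued, then $\inter{T_1}\subseteq\inter{T_2}$ is decidable in time $|T_1|^{O(1)}2^{(k|T_2|)^{O(1)}}$. Inclusion and equivalence are \exptime-complete for $k$-valued \vpts, with $k\geq1$ fixed or in unary, and \threeexp-complete for finite-valued \vpts.
\end{theorem}

\begin{theorem}\label{thm:decomp}
From a $k$-valued \vpt $T$ one can construct unambiguous \vpts $T_1,\dots,T_k$ with $\inter T=\inter{T_1}\cup\dots\cup\inter{T_k}$.
\end{theorem}

\section{Preliminaries on Word Combinatorics}\label{sec:words}

We embed $\{0,1\}^*$ in the free group $\F$ on two generators. Recall that $\F$ is torsion-free and that the centralizer of a nontrivial element is the unique maximal cyclic subgroup containing it. We identify $\F$ with the subgroup of $\mathrm{SL}_2(\mathbb Z)$ freely generated by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
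$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$; see \cite{LS77}. The negative of the identity matrix has order two, so it is not in $\F$. Hence an element of $\F$ is trivial iff it is a scalar matrix, which amounts to three linear conditions on its entries.

\begin{lemma}[folklore]\label{lem:pump}
Let $w_0,\dots,w_m,z_1,\dots,z_m\in\F$. If $w_0z_1^iw_1\cdots z_m^iw_m=1$ holds for infinitely many $i\in\N$, then it holds for all $i\in\N$.
\end{lemma}

\begin{proof}
The trace of $z_j$ is even. It is not $0$, since $z_j$ would then have order four. So the eigenvalues of $z_j$ are real and of the same sign. Changing signs does not affect whether the product is scalar, so we may assume all eigenvalues positive. Each of the three conditions then reads $\sum_hP_h(i)\lambda_h^i=0$, with polynomials $P_h$ and distinct reals $\lambda_h>0$. Unless all $P_h$ vanish, the dominant term makes this sum nonzero for all large $i$.\qed
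\end{proof}

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule per nonterminal, so that each nonterminal denotes one word. We use the following result.

\begin{theorem}[Lohrey \cite{Lohrey06}; Holt, Lohrey, Schleimer \cite{HLS19}]\label{thm:slp}
For elements of $\F$ given by SLPs, one can decide in polynomial time whether two elements are equal, and whether two lists $(x_1,\dots,x_m)$ and $(y_1,\dots,y_m)$ satisfy $\beta^{-1}x_i\beta=y_i$ for some $\beta\in\F$ and all $i$.
\end{theorem}

Let $G$ be the group of permutations $x\mapsto\alpha x\beta$ of $\F$, where $\alpha,\beta\in\F$. For $S\subseteq\F^2$, let $\Sol(S)$ be the set of $g\in G$ with $g(x)=y$ for all $(x,y)\in S$. Let $H_S$ be the subgroup generated by the elements $x^{-1}x'$, where $x,x'$ are first components of pairs in $S$. The \emph{rank} $\rk(S)$ is $0$ if $S=\emptyset$, and $4$ if $\Sol(S)=\emptyset$. Otherwise it is $1$, $2$ or $3$, according as $H_S$ is trivial, nontrivial abelian, or nonabelian. For $X\subseteq\F$ we put $\rk(X)=\rk(\{(x,x)\mid x\in X\})$.

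\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item If $S\subseteq S'$ then $\rk(S)\le\rk(S')$, and equality implies $\Sol(S)=\Sol(S')$.
\item The rank of a finite set $S$ given by SLPs is computable in polynomial time.
\item If $X'\subseteq X\subseteq\F$ have the same rank, then two maps of $G$ that agree on $X'$ agree on $X$. Every $X$ has such a subset $X'$ with $|X'|\le3$. Moreover $\rk(g(X))=\rk(X)$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(x_0,y_0)\in S$. The map $x\mapsto\alpha x\beta$ lies in $\Sol(S)$ iff $\alpha=y_0\beta^{-1}x_0^{-1}$ and
$$\beta^{-1}(x_0^{-1}x)\beta=y_0^{-1}y\quad\text{for all }(x,y)\in S.$$
With Theorem~\ref{thm:slp} this gives (2), since $H_S$ is generated by the elements $x_0^{-1}x$.

For (1), monotonicity and the ranks $0$ and $4$ are clear. In the other cases the admissible $\beta$ form a coset of the centralizer of $H_S$. That centralizer is $\F$ in rank $1$, the maximal cyclic subgroup containing $H_S$ in rank $2$, and trivial in rank $3$. So equal ranks give equal centralizers, and two nested cosets of one subgroup coincide.

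The first claim of (3) is (1) applied to $g^{-1}g'$. For the second, keep $x_0$ and at most two further elements that witness nontriviality or noncommutativity. For the third, applying $g$ replaces the subgroup by a conjugate.\qed
\end{proof}

\section{From Finite-Valuedness to Word Equations}\label{sec:char}

A run $\sigma$ from $p$ to $q$ prints some word $u$ before the hole and some word $v$ after it. We also write $\sigma$ for the map $x\mapsto uxv$ in $G$. Then $\sigma(X_q)\subseteq X_p$, and plugging one context into another composes the maps. For $g,g'\in G$ we write $g\equiv_qg'$ if they agree on $X_q$. This relation is preserved by left multiplication.

\begin{lemma}\label{lem:rigid}
Let $\mu$ be a run from $q$ to $q'$, where $q'$ reaches $q$. Two maps of $G$ that agree on $\mu(X_{q'})$ agree on $X_q$. In particular, if $b$ is a loop at $q$, then $g\equiv_qg'$ iff $gb\equiv_qg'b$.
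\end{lemma}

\begin{proof}
Each of $X_q,X_{q'}$ contains an image of the other under a map of $G$. So $X_q$, $X_{q'}$ and $\mu(X_{q'})\subseteq X_q$ have the same rank, and Lemma~\ref{lem:rank}.3 applies.\qed
\end{proof}

\begin{lemma}\label{lem:cube}
Let $T$ be $k$-valued. Each state has at most $k$ outputs on each tree. For a context $C$ and states $p,q$, the runs on $C$ from $p$ to $q$ fall into at most $k^3$ classes of $\equiv_q$. So do the runs on $C$ from initial states to $q$.
\end{lemma}

\begin{proof}
The first claim holds because $T$ is trim and the maps of $G$ are injective. It follows that the runs in question send each $x\in X_q$ to at most $k$ words. By Lemma~\ref{lem:rank}.3, three such $x$ determine the class.\qed
\end{proof}

\begin{definition}[Dumbbells]\rm
A \emph{dumbbell} from $p$ to $q$ is a triple $(a,s,b)$ of runs on the same context, where $a$ is a loop at $p$, $s$ goes from $p$ to $q$, and $b$ is a loop at $q$. We allow $p=q$. Its \emph{delay} is the $\equiv_q$-class of $sb^{-1}$. The set of these delays is $\Delta(p,q)$.
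\end{definition}

A dumbbell labels each node, including the hole, by a triple of states. A \emph{cycle} is a node together with a proper descendant that has the same triple, the two being both on the spine or both off it. The part between them can be deleted or repeated, and the result is again a dumbbell from $p$ to $q$.

\begin{theorem}\label{thm:char}
The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is finite-valued;
\item[(ii)] $\Delta(p,q)$ is finite for all states $p,q$;
\item[(iii)] deleting a cycle from a dumbbell never changes its delay.
\end{enumerate}
When they hold, the valuedness of $T$ is at most $(2R)^{2^{O(n^3)}}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:char}: the conditions are necessary}

\paragraph{(i) implies (ii).}
Let $T$ be $k$-valued, write $\equiv$ for $\equiv_q$, and let $(a,s,b)$ be a dumbbell from $p$ to $q$ on $C$. We first show
\begin{equation}\label{eq:comm}
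as\equiv sb.
\end{equation}
With $e=k^3$, the runs $a^isb^{e-i}$ for $0\le i\le e$ all read $C^{e+1}$. Two of them are equivalent by Lemma~\ref{lem:cube}. Cancelling on the left, and on the right by Lemma~\ref{lem:rigid}, gives $a^hs\equiv sb^h$ for some $h\ge1$. By induction $a^{hj}s\equiv sb^{hj}$ for all $j$. For each $x\in X_q$, Lemma~\ref{lem:pump} now shows that $a^is(x)=sb^i(x)$ for all $i$. This proves (\ref{eq:comm}).

Put $d=sb^{-1}$. Then (\ref{eq:comm}) reads $adb\equiv sb$, so $ad\equiv s$. Let $a'$ and $b'$ be loops at $p$ and $q$ on a common context. Applying (\ref{eq:comm}) to the dumbbell $(aa',sb',bb')$ and cancelling $b'$ gives $aa's\equiv sb'b\equiv adb'b$. Hence
\begin{equation}\label{eq:move}
a's\equiv d\,b'b.
\end{equation}

Now take dumbbells $(a_i,s_i,b_i)$ from $p$ to $q$ on contexts $C_1,\dots,C_m$, with distinct delays $d_i$. By (\ref{eq:move}), we have the following runs on $C_1\cdots C_m$:
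$$a_1\cdots a_{i-1}\,s_i\,b_{i+1}\cdots b_m\ \equiv\ d_i\,b_1\cdots b_m\qquad(1\le i\le m).$$
They are pairwise inequivalent by Lemma~\ref{lem:rigid}. So $m\le k^3$.

\paragraph{(ii) implies (iii).}
Repeat a given cycle $i$ times, and let $(a_i,s_i,b_i)$ be the resulting dumbbell. Some delay, represented by $d$, occurs for infinitely many $i$. For $x\in X_q$, the equation $s_ib_i^{-1}(x)=d(x)$ has the form required by Lemma~\ref{lem:pump}. It therefore holds for all $i$, and in particular for $i=0$ and $i=1$.

\subsection{Proof of Theorem~\ref{thm:char}: the conditions are sufficient}

Assume (iii). Every delay is then the delay of a dumbbell without cycles. Such a dumbbell has at most $2n^3$ nodes on each branch, so
$$|\Delta(p,q)|\le D:=(R^3+2)^{2^{2n^3}}\qquad\text{for all }p,q.$$
We derive a bound on the valuedness from this. A context $C$ \emph{recycles} a set $P$ of states if each state of $P$ has a run on $C$ to some state of $P$, and a run on $C$ from some state of $P$.

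\begin{lemma}\label{lem:recycle}
Let $C$ recycle $P$, and let $p,p'\in P$.
\begin{enumerate}
\item If every state of $P$ reaches $p'$, then the runs on $C$ from $p$ to $p'$ fall into at most $D$ classes of $\equiv_{p'}$.
\item If a run on $C$ from $p$ to $p'$ has state $q'$ at the root of a side tree $t$, then $q'$ has at most $D$ outputs on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Walking backwards from $p$ inside $P$, we find a state $p_0$ with a loop on $C^e$, $e\ge1$, and a run $\lambda$ from $p_0$ to $p$ on some $C^i$. Walking forwards from $p'$ inside $P$, we can follow an infinite walk that is eventually periodic, say with period $e'$. Stop it in the periodic part, after a number $j$ of steps such that $ee'$ divides $i+1+j$. This gives a run $\mu$ on $C^j$ from $p'$ to some $q\in P$. There are loops $a$ at $p_0$ and $b$ at $q$ on $C^{i+1+j}$.

Every run $\sigma$ on $C$ from $p$ to $p'$ yields a dumbbell $(a,\lambda\sigma\mu,b)$. If $\sigma$ and $\sigma'$ yield the same delay, they agree on $\mu b^{-1}(X_q)$, which contains $\mu(X_q)$. So these runs have at most $D$ distinct restrictions to $\mu(X_q)$. Lemma~\ref{lem:rigid} now gives (1). For (2), vary the run on $t$ only. Different outputs on $t$ give maps that differ at every point, and $\mu(X_q)\neq\emptyset$.\qed
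\end{proof}

\begin{corollary}\label{cor:side}
If $p\to f[\alpha,\beta](p_1,p_2)$ is a rule and $p_1$ reaches $p$, then $p_2$ has at most $D$ outputs on each tree.
\end{corollary}

\begin{proof}
Any tree on which $p_2$ has a run is a side tree, read from $p_2$, of a loop at $p$. The context of this loop recycles $\{p\}$.\qed
\end{proof}

Let $E\ge D$. A run on a context is \emph{$E$-thin} if, for every side tree $t$, the state that the run has at the root of $t$ has at most $E$ outputs on $t$.

\begin{lemma}\label{lem:thin}
The $E$-thin runs from $p$ to $q$ on a context $C$ fall into at most $(RE)^{2^{n(n+1)}}$ classes of $\equiv_q$.
\end{lemma}

\begin{proof}
Let $M_h=(RE)^{2^{h(n+1)}}$. We prove the bound $M_h$ by induction on the number $h\geq1$ of states that reach $q$. For a spine node $z$, let $P(z)$ be the set of states that the runs under consideration have at $z$.

Starting at the root, go to the last spine node with the same set, take one step down, and repeat until the hole is reached. This cuts $C$ into at most $2^n$ \emph{segments} separated by single steps. Each segment recycles the set $P$ found at both of its ends. At each single step, fix the rule and the output on the side tree. There are at most $(RE)^{2^n}$ ways to do so, and they fix the states at the ends of all segments.

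Consider a segment with lower state $p'$. The part of a run below it maps $X_q$ into $X_{p'}$, so only the $\equiv_{p'}$-class of the run on this segment matters. Every state of $P$ reaches $q$. If $q$ reaches $p'$, Lemma~\ref{lem:recycle}.1 leaves at most $D\le M_{h-1}$ classes. Otherwise fewer than $h$ states reach $p'$, and induction leaves at most $M_{h-1}$ classes. The total is at most $(RE\cdot M_{h-1})^{2^n}\le M_h$.\qed
\end{proof}

\begin{lemma}\label{lem:count}
Let $K_0=D$ and $K_h=n\,2^{2^n}(RK_{h-1})^{2^{n(n+1)}}$. A state $p$ that reaches at most $h$ states has at most $K_h$ outputs on any tree $t$.
\end{lemma}

\begin{proof}
We use induction on $h\ge1$. For a node $z$ of $t$, let $P(z)$ be the set of states found at $z$ in runs from $p$ on $t$. Call $z$ \emph{heavy} if some state of $P(z)$ has more than $D$ outputs on the subtree at $z$. The parent of a heavy node is heavy, and no leaf is heavy. We may assume that the root is heavy.

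A \emph{fork} is a node with two heavy children. Suppose that a fork $z$ has a proper descendant $z'$ with $P(z)=P(z')$. The context between them recycles $P(z)$ and has a side tree with a heavy root, contrary to Lemma~\ref{lem:recycle}.2. So each branch has at most $2^n$ forks, and at most $2^{2^n}$ heavy nodes have no heavy child. Below each of these choose one leaf, and consider the context obtained by turning that leaf into a hole.

We claim that every run from $p$ on $t$ is $K_{h-1}$-thin on one of these contexts. Descend from the root through heavy nodes. At a node with one heavy child, go to that child. At a fork, let $p_1$ be the state of the run at the left child.
\begin{itemize}
\item If $p_1$ reaches $p$, go left. By Corollary~\ref{cor:side}, the state at the right child has at most $D$ outputs.
\item Otherwise go right. The state $p_1$ reaches fewer than $h$ states, so it has at most $K_{h-1}$ outputs.
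\end{itemize}
When no heavy child is left, continue to the chosen leaf. All side trees not met at a fork have a root that is not heavy, which proves the claim.

There are at most $n$ choices for the state $q$ at the leaf. The output of the run is the image of $\epsilon\in X_q$, so Lemma~\ref{lem:thin} gives the bound $K_h$.\qed
\end{proof}

The valuedness of $T$ is thus at most $nK_n\le(2RD)^{2^{O(n^3)}}\le(2R)^{2^{O(n^3)}}$. This completes the proof of Theorem~\ref{thm:char}.

\section{A \ptime Algorithm for Finite-Valuedness}\label{sec:ptime}

Condition (iii) is an identity in several words that are all read off one derivation. We show that any fixed identity of this kind can be tested in polynomial time.

\begin{lemma}\label{lem:identity}
Fix a group word $W(z_1,\dots,z_m)$. Given a context-free grammar for a language $\mathcal L$ and morphisms $h_1,\dots,h_m$ into $\F$, one can decide in polynomial time whether $W(h_1(w),\dots,h_m(w))=1$ for all $w\in\mathcal L$.
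\end{lemma}

\begin{proof}
Let $\varphi(w)$ be the Kronecker product of the matrices $h_i(w)$, with one factor for each occurrence of $z_i^{\pm1}$ in $W$. Then $\varphi$ is a morphism into the invertible elements of a matrix algebra whose dimension $N$ depends only on $W$. Inversion in $\mathrm{SL}_2$ is linear in the entries, so the identity for $w$ is a system of homogeneous linear conditions on $\varphi(w)$. By Theorem~\ref{thm:slp}, it is enough to compute SLPs for polynomially many words of $\mathcal L$ whose images span $\varphi(\mathcal L)$.

We may assume that each rule has at most two nonterminals on its right side, and that each nonterminal derives a word. Compute an SLP for one such word per nonterminal. Whenever $A\Rightarrow^*uBv$ for some terminal words $u,v$, obtain one such pair as SLPs from a shortest path from $A$ to $B$ in the grammar, and add the \emph{shortcut} rule $A\to uBv$. The language is unchanged. Let $\mathcal L_0$ consist of the words that have a derivation with at most $2N$ rule applications on each branch. As $N$ is constant, we can list SLPs for these words in polynomial time.

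We show that $\varphi(w)$ lies in the span of $\varphi(\mathcal L_0)$ for all $w\in\mathcal L$, by induction on the number of rule applications in a derivation of $w$. Suppose that some branch has more than $2N$ of them. Group the first $2N$ into consecutive pairs. With its side derivations, the $j$-th pair is a derivation $A_j\Rightarrow^*u_jA_{j+1}v_j$. It defines the invertible linear map $\Phi_j:Y\mapsto\varphi(u_j)Y\varphi(v_j)$. The shortcut from $A_j$ to $A_{j+1}$ similarly defines $\Phi'_j$. We have $\varphi(w)=\Phi_1\cdots\Phi_NY_0$, where $Y_0$ is the image of the word derived from $A_{N+1}$.

Let $V_{N+1}$ be the line spanned by $Y_0$, and let $V_j=\Phi_jV_{j+1}+\Phi'_jV_{j+1}$. Then $1=\dim V_{N+1}\le\dots\le\dim V_1\le N$. So $\dim V_j=\dim V_{j+1}$ for some $j$, and
$$\Phi_j\cdots\Phi_NY_0\ \in\ V_j=\Phi'_jV_{j+1}.$$
Hence $\varphi(w)$ is a linear combination of images of words obtained by replacing the $j$-th pair, and possibly later pairs, by shortcuts. These words have smaller derivations.\qed
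\end{proof}

\begin{proposition}\label{prop:ptime}
Finite-valuedness of \vpts is decidable in \ptime.
\end{proposition}

\begin{proof}
We test condition (iii) for each pair $p,q$. Consider a dumbbell $(a,s,b)$ from $p$ to $q$ with one marked cycle, and a run from $q$ on a tree placed in the hole. Each inner node has two output positions, those of $\alpha$ and $\beta$. List all positions in output order, and describe each by a letter that records:
\begin{itemize}
\item the rule or triple of rules at its node, and which of the two positions it is;
\item whether it lies before, inside or after the hole;
\item whether it disappears when the cycle is deleted.
\end{itemize}
These lists form a language with a context-free grammar of polynomial size. A nonterminal holds a state or a triple of states, a constant number of flags, and, inside the cycle, the triple on which the cycle must end.

Let $s$ be the map $x\mapsto u_sxv_s$ and $b$ the map $x\mapsto u_bxv_b$. Use primes for the corresponding words after the cycle is deleted, and let $y\in X_q$ be the output inside the hole. Each of these nine words is the image of the list under a morphism. Condition (iii) for $p,q$ says that
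$$u_su_b^{-1}\,y\,v_b^{-1}v_s\ =\ u'_s(u'_b)^{-1}\,y\,(v'_b)^{-1}v'_s$$
holds for all lists. Lemma~\ref{lem:identity} decides this.\qed
\end{proof}

\section{Algorithms for $k$-Valuedness and Inclusion}\label{sec:kval}

Both problems ask for a run that satisfies many inequalities at once. Lemma~\ref{lem:identity} would already put $k$-valuedness within reach for fixed $k$ after linearizing these inequalities, but with a poor dependence on $k$. We use a direct search instead.

Let $\A$ be a tree automaton, that is, a tree form without outputs. Suppose that each run $\rho$ of $\A$ on a tree has a \emph{record}, which is a list of words. From it we read $m\geq 1$ pairs $\pi_1(\rho),\dots,\pi_m(\rho)\in\F^2$. Some accepting runs are declared to be \emph{witnesses}. We assume the following.
\begin{enumerate}
\item[(A)] Records have at most $\ell$ words, stored as nonterminals of one SLP. The record of a run is computed in polynomial time from its top rule and the records of its immediate subruns, and this enlarges the SLP by at most $\ell$. Whether a run is a witness is decided in polynomial time from its root state and its record.
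\item[(B)] For each run $\sigma$ on a context, from an initial state to a state $q$, there are $J\subseteq\{1,\dots,m\}$ and maps $g_j\in G$ for $j\in J$ with the following property. For every run $\rho$ from $q$ on a tree, $\sigma\rho$ is a witness iff $g_j\notin\Sol(\{\pi_j(\rho)\})$ for all $j\in J$.
\end{enumerate}
The algorithm never computes the maps $g_j$.

\begin{lemma}\label{lem:saturation}
Under (A) and (B), the existence of a witness is decidable in time polynomial in $|\A|$, $\ell$ and $(m+1)^{3m}$.
\end{lemma}

\begin{proof}
For each state $q$ we keep a search tree with nodes $\nu\in\{1,\dots,m\}^*$, all empty at first. A filled node $\nu$ stores a run $\rho_\nu$ from $q$. A node is \emph{available} if all its proper prefixes are filled. For such a node let
$$S_j(\nu)=\{\pi_j(\rho_{\nu'})\mid \nu'j\text{ is a prefix of }\nu\}.$$
A run $\rho$ from $q$ \emph{fits} $\nu$ if $\rk(S_j(\nu)\cup\{\pi_j(\rho)\})>\rk(S_j(\nu))$ for every $j$. A \emph{candidate} is a leaf rule, or a binary rule applied to two stored runs. As long as some candidate fits an empty available node in the search tree of its root state, we store it there. At the end we accept iff a stored run is a witness.

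\emph{Complexity.} The sum $\sum_j\rk(S_j(\nu))$ increases strictly from a node to its children. It is at most $3m$ at a filled node, since nothing fits when a rank is $4$. So each search tree has at most $(m+1)^{3m}$ filled nodes. The time bound follows from (A) and Lemma~\ref{lem:rank}.2.

\emph{Correctness.} Consider the final search trees. We first show that if $\rho$ is a candidate and $\sigma\rho$ is a witness, then $\sigma\rho'$ is a witness for some stored $\rho'$. Take $J$ and the $g_j$ from (B). Walk down from the root through available nodes $\nu$, maintaining that
$$g_j\in\Sol(S_j(\nu))\ \text{ for }j\in J,\qquad S_j(\nu)=\emptyset\ \text{ for }j\notin J.$$
The run $\rho$ fits any such $\nu$. Indeed, for $j\in J$, adding $\pi_j(\rho)$ removes the solution $g_j$, so the rank grows by Lemma~\ref{lem:rank}.1. For $j\notin J$ it grows from $0$ to $1$. As the algorithm has stopped, $\nu$ is filled. If $\sigma\rho_\nu$ is a witness, we are done. Otherwise $g_j\in\Sol(\{\pi_j(\rho_\nu)\})$ for some $j\in J$, and we move to $\nu j$. The walk ends because the depth is bounded.

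The same statement now follows for every run $\rho$, by induction on $\rho$ and for all $\sigma$ at once. Replace its left subrun by a stored run, then its right subrun, and then the resulting candidate. Taking for $\sigma$ the hole alone shows that some stored run is a witness whenever a witness exists.\qed
\end{proof}

\begin{proposition}\label{prop:kval}
Whether $T$ is $k$-valued is decidable in time $|T|^{O(k)}(k+1)^{O(k^2)}$.
\end{proposition}

\begin{proof}
Let $\A$ be the product of $k+1$ copies of $T$. The record of a run consists of its outputs $x_0,\dots,x_k$, and the $m=\binom{k+1}2$ pairs are the $(x_i,x_j)$ with $i<j$. A witness is an accepting run with pairwise distinct outputs. Condition (A) is clear. For a run $(\sigma_0,\dots,\sigma_k)$ on a context, (B) holds with all pairs in $J$ and $g_{ij}=\sigma_j^{-1}\sigma_i$.\qed
\end{proof}

\begin{proposition}\label{prop:incl}
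If $T_2$ is $k$-valued, then $\inter{T_1}\subseteq\inter{T_2}$ is decidable in time $|T_1|^{O(1)}2^{(k|T_2|)^{O(1)}}$.
\end{proposition}

\begin{proof}
Let $T_2$ have $n$ states. Let $\A$ be the product of $T_1$ with the bottom-up subset automaton of $T_2$. Its state at the root of a tree $t$ is $(p,P)$, where $p$ is the state of $T_1$ and $P$ is the set of states of $T_2$ that have a run on $t$. It is initial if $p$ is.

The record holds the output $x$ of $T_1$ and, for each $q\in P$, a list $y_{q,1},\dots,y_{q,k}$ of all outputs of $q$ on $t$, with repetitions if needed. Such a list exists by Lemma~\ref{lem:cube}. It is computed from the lists at the children by applying all rules and removing duplicates with Theorem~\ref{thm:slp}. A witness is an accepting run in which $x$ differs from all $y_{q,i}$ with $q\in P$ initial. So (A) holds, and a witness exists iff the inclusion fails.

We use $m=nk^4$ pairs, indexed by a state $q$ of $T_2$, by $i\le k$ and by $h\le k^3$. The pair $\pi_{q,i,h}$ is $(x,y_{q,i})$ if $q\in P$, and $(\epsilon,\epsilon)$ otherwise. Consider a run of $\A$ on a context $C$ from an initial state to $(p,P)$, and let $\sigma$ be its $T_1$-component. For $q\in P$, let $\tau_{q,1},\tau_{q,2},\dots$ represent the $\equiv_q$-classes of runs of $T_2$ on $C$ from initial states to $q$. There are at most $k^3$ of them by Lemma~\ref{lem:cube}. The completed run is a witness iff $\sigma(x)\neq\tau_{q,h}(y_{q,i})$ for all these indices. So (B) holds with $g_{q,i,h}=\tau_{q,h}^{-1}\sigma$.\qed
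\end{proof}

If $T_2$ is finite-valued, Theorem~\ref{thm:char} supplies a doubly exponential $k$, and Proposition~\ref{prop:incl} then runs in triply exponential time. All upper bounds in Theorems~\ref{thm:main} and~\ref{thm:equiv} are now proved.

\section{Decomposition of $k$-Valued Transducers}\label{sec:decomp}

Let $T$ be $k$-valued, and let $\A$ be the product of $k+1$ copies of $T$. In every accepting run of $\A$ two of the outputs coincide. We show that a finite automaton can point to two that do.

A \emph{skeleton} is an accepting run $\theta$ of $\A$ in which no state repeats along a branch. There are finitely many. Let $\mathcal L(\theta)$ be the set of runs obtained by inserting, just above each node of $\theta$, a possibly trivial loop of $\A$ at the state of that node. This is a regular tree language. Every accepting run lies in some $\mathcal L(\theta)$: cut out the loop from the root to a deepest node with the same state, and continue in the subtrees of that node.

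\begin{lemma}\label{lem:pair}
For each skeleton $\theta$ one can compute indices $i_\theta<j_\theta$ such that the outputs number $i_\theta$ and $j_\theta$ coincide in every run of $\mathcal L(\theta)$.
\end{lemma}

\begin{proof}
A run \emph{separates} $(i,j)$ if its outputs number $i$ and $j$ differ. Suppose that $\zeta\in\mathcal L(\theta)$ separates all pairs in a set $\Pi$, and that $\zeta'\in\mathcal L(\theta)$ separates a pair $\pi$. Form $\zeta(e,e')\in\mathcal L(\theta)$ by inserting, above each node of $\theta$, $e$ copies of the loop of $\zeta$ followed by $e'$ copies of the loop of $\zeta'$. Thus $\zeta(1,0)=\zeta$ and $\zeta(0,1)=\zeta'$.

When one parameter is fixed, equality of two outputs is an equation in the other parameter of the form in Lemma~\ref{lem:pump}. So for large $e$, the run $\zeta(e,0)$ separates $\Pi$ and $\zeta(e,1)$ separates $\pi$. Fix such an $e$. For large $e'$, the run $\zeta(e,e')$ separates $\Pi\cup\{\pi\}$.

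If every pair were separated by some run of $\mathcal L(\theta)$, then by induction one run would separate all pairs, contradicting $k$-valuedness. A pair that is never separated is found by applying Lemma~\ref{lem:identity} to the lists of output positions of the runs in $\mathcal L(\theta)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:decomp}]
For accepting runs $\rho,\rho'$ of $T$ on the same tree, write $\rho\approx\rho'$ if they are, in either order, the components $i_\theta$ and $j_\theta$ of a run in some $\mathcal L(\theta)$. Regular tree languages are effectively closed under Boolean operations and projection \cite{TATA}, so this relation is regular. Related runs have the same output. Among any $k+1$ distinct accepting runs on a tree, two are related.

Order the runs on a tree lexicographically by their sequences of rules in preorder. This order is also regular. \emph{Keep} an accepting run if it is not related to a smaller one. The least accepting run with a given output is kept, so no output is lost. Distinct kept runs are unrelated, so each tree has at most $k$ of them.

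For $i\le k$, the runs that are the $i$-th kept run on their tree form a regular language. The product of $T$ with a deterministic bottom-up automaton for this language is an unambiguous tree form. Translating it into a \vpt gives $T_i$.\qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section a labelled ordered tree is written as a well nested word with one call and one return per node. A \vpt simulates a tree automaton on this encoding with polynomial overhead.

Emptiness of tree automata is \ptime-hard, and emptiness of the intersection of a list of them is \exptime-hard \cite{TATA}. Given one automaton, let $T$ read an accepted tree followed by a word of $(cr)^*$, printing an arbitrary bit at each of these last calls. Then $\inter T$ is empty if the automaton accepts nothing, and $T$ is not finite-valued otherwise. Given automata $\A_0,\dots,\A_k$, let $T$ guess $i$, simulate $\A_i$ and print $0^i$. It is $k$-valued iff the intersection is empty. This completes the proof of Theorem~\ref{thm:main}. The doubly exponential bound on the valuedness is also needed: with $O(n)$ states one can read the complete binary tree of height $n$ and print an arbitrary bit at each leaf, giving $2^{2^n}$ outputs.

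Inclusion and equivalence are \exptime-hard already for functional \vpts \cite{FRRST10,FRRST18}. The next proposition therefore completes the proof of Theorem~\ref{thm:equiv}.

\begin{proposition}\label{prop:hard}
Inclusion and equivalence of finite-valued \vpts are \threeexp-hard.
\end{proposition}

We reduce from acceptance by an alternating Turing machine in doubly exponential space \cite{CKS81}. Let $n\ge1$ be polynomial in the input length, let $L=2^n$, and let configurations be words of length $2^L$, with the control state written in the scanned cell. We assume that each non-halting configuration has a $0$-successor and a $1$-successor. Each letter of the $b$-successor is a fixed function $\mathrm{Next}_b$ of the letter at the same place and its neighbours. The machine accepts iff it has a finite accepting computation tree.

The transducer $T_1$ will print a table of all tape addresses. The transducer $T_2$ will be able to reproduce this table exactly when the input contains an error. It compares two addresses by printing them in place of two table entries. The difficulty is to let it choose among doubly exponentially many entries while remaining finite-valued on all inputs.

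\paragraph{Blocks and tables.}
A \emph{block} is a complete binary tree of height $n$ with a bit at each leaf. Its value is an $L$-bit word, also read as an integer modulo $2^L$ with the least significant bit first. While reading a block of value $v$, a \vpt with $O(n)$ states can print $v$, or $v+1$, or an arbitrary $L$-bit word other than $v$, or one other than $v+1$. It only needs the depth, a carry and a flag.

A \emph{table} is a binary tree with inner nodes labelled in $\{1,\dots,n+1\}$ and blocks as leaves. Its \emph{content} is the concatenation of the values of its blocks. Let $Z_1=1$ and $Z_{h+1}=Z_h\,(h{+}1)\,Z_h$. A table is \emph{full} if every branch spells $Z_{n+1}$. It then has $K=2^{2L-1}>2^L$ leaves.

A word equals $Z_{n+1}$ iff it contains $n+1$ exactly once and, for each $h\le n$, its subsequence of letters at least $h$ lies in $(h\,\{h{+}1,\dots,n{+}1\})^*h$. So an automaton of polynomial size can recognize the tables that are not full, by guessing a branch and a violated condition.

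A word is \emph{clean} if no letter equals the maximum of the letters before it. A leaf of a table is \emph{selectable} if, for each inner node $z$ above it, every path that starts at $z$ and descends through the other child of $z$ has a clean label sequence. An automaton of polynomial size can guess a leaf and verify that it is selectable, by passing the current maximum down into each side tree.

\begin{lemma}\label{lem:select}
In a full table every leaf is selectable. In any table at most $K$ leaves are selectable.
\end{lemma}

\begin{proof}
In $Z_{n+1}$ there is a larger letter between any two equal letters, so all its factors are clean. This is the first claim.

A word over $\{1,\dots,h\}$ has at most $2^h-1$ nonempty clean suffixes. Indeed, the longest one contains $h$ at most once. If it does not contain $h$, use induction. If it is $u\,h\,v$, then each nonempty clean suffix starts at this $h$, or is a clean suffix of $v$, or extends a nonempty clean suffix of $u$; now use induction on $u$ and $v$.

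Consider a branch of a table, and a node $z$ on it with selectable leaves below both children. The label sequence of the branch from $z$ downwards is clean. So each branch has at most $2^{n+1}-1=2L-1$ such nodes, and there are at most $2^{2L-1}$ selectable leaves.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:hard}]
A \emph{cell} is a tape letter together with a block, its \emph{address}. A \emph{precomputation} is a tree in which each node carries a mark $b\in\{0,1\}$ and a list of cells, written before its children. We require the following.
\begin{itemize}
\item Each list starts with address $0$, and address $2^L-1$ occurs in its last cell and nowhere else.
\item The letters at the root spell the initial configuration, padded with blanks.
\item The first control state in each list exists and is existential, universal or accepting. Accordingly the node has one child, two children marked $0$ and $1$, or none.
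\end{itemize}
The words $UWU'$, with $U,U'$ tables and $W$ a precomputation, are recognized by a visibly pushdown automaton of polynomial size. Both transducers accept only such words. Let $x_1,x_2,\dots$ and $x'_1,x'_2,\dots$ be the values of the blocks of $U$ and $U'$.

The functional transducer $T_1$ prints the content of $U$. The transducer $T_2$ is a union of five parts. Part 0 checks that $U$ or $U'$ is not full, and prints the content of $U$. Each other part guesses a selectable leaf $i$ of $U$ and a selectable leaf $j$ of $U'$, and prints the following, where $y$ ranges over $L$-bit words.
\begin{enumerate}
\item $x_1\cdots x_{i-1}\ y\ x'_{j+1}x'_{j+2}\cdots$, where $y\neq x'_j$.
\item $x_1\cdots x_i\ y\ x'_{j+2}x'_{j+3}\cdots$, where $y\neq x'_j+1$ and $j$ is not the last leaf.
\item $x_1\cdots x_{i-1}\ v\ y\ x'_{j+1}x'_{j+2}\cdots$, where $v,v'$ are the addresses of two consecutive cells of a list, and $y\neq v'$.
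\item $x_1\cdots x_{i-1}\ v\ (v'{+}1)\ x'_{j+1}x'_{j+2}\cdots$, where $v$ is the address of a cell at some node and $v'$ is the address of a cell at a child of that node. If the child is marked $b$, the letter of the second cell must differ from $\mathrm{Next}_b$ applied to the first cell and its neighbours.
\end{enumerate}
Each piece is printed while the block it depends on is read, and these blocks occur in the required order. So $T_2$ has polynomial size. In parts 1 to 4 the output is determined by $i$, $j$ and at most $2L$ further bits. By Lemma~\ref{lem:select}, $T_2$ is $(1+4K^22^{2L})$-valued.

Say that a part \emph{succeeds} on an input if it can print the output of $T_1$. Part 0 succeeds iff some table is not full. Suppose that both are full, so that all leaves are selectable. By comparing lengths, success requires $j=i$ in parts 1 and 2, and $j=i+1$ in parts 3 and 4. We go through these parts in turn, assuming each time that the earlier ones fail.
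\begin{itemize}
\item Part 1 succeeds iff the contents of $U$ and $U'$ differ; take for $i$ the last block where they do.
\item Part 2 succeeds iff $x_{i+1}\neq x_i+1$ for some $i<K$. If it fails, then, since $K>2^L$, the pairs $(x_i,x_{i+1})$ are exactly all the pairs $(v,v+1)$.
\item Part 3 succeeds iff two consecutive cells have addresses with $v'\neq v+1$. If it fails, each list has the addresses $0,\dots,2^L-1$ in order.
\item Part 4 succeeds iff it can choose cells with $v=v'$, that is, iff the list of some child marked $b$ is not the $b$-successor of the list of its parent.
\end{itemize}
So all parts fail iff $U$ and $U'$ are full, they have the same content, this content counts modulo $2^L$, and $W$ is a correctly addressed accepting computation tree. Such an input exists iff the machine accepts.

Hence $\inter{T_1}\subseteq\inter{T_2}$ iff the machine rejects. This inclusion holds iff the finite-valued transducers $T_1\cup T_2$ and $T_2$ are equivalent. As \threeexp is closed under complement, both problems are hard for it.\qed
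\end{proof}

\end{document}
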